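\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\parskip=\medskipamount

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\cF}{\mathcal F}
\newcommand{\bs}{\backslash}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\det}{\operatorname{det}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\SO}{\operatorname{SO}}

\begin{document}

\title[Fried's conjecture via the scalar Laplacian]
{Fried's conjecture for non-unitary twists via the scalar Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
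\keywords{Ruelle zeta function, Cappell--Miller torsion, flat Laplacian}
\subjclass[2020]{Primary: 37C30, Secondary: 58J52}

\begin{abstract}
On a closed hyperbolic manifold of odd dimension, M\"uller expressed the
leading term at the origin of the Ruelle zeta function, twisted by any finite
dimensional representation, through the Cappell--Miller torsion. We give a
short proof of this theorem, including the meromorphic continuation. Tensoring
the twist with exterior powers of Minkowski space reduces the problem to the
Laplacian on functions, whose heat kernel is elementary. No harmonic analysis
on vector bundles is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X=\Gamma\bs\bH^d$, $\Gamma\subset\SO_0(d,1)$, be a closed oriented
hyperbolic manifold of dimension $d=2n+1\ge3$, and let $\chi$ be a
representation of $\Gamma$ on a finite dimensional complex vector space
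$V_\chi$. Write $\ell(\gamma)$ for the length of the closed geodesic belonging
to a conjugacy class $[\gamma]\neq e$. For large $\Re(s)$ the twisted Ruelle
zeta function is
\[
R(s,\chi):=\prod_{[\gamma]\ \mathrm{prime}}
\det\bigl(\Id-\chi(\gamma)e^{-s\ell(\gamma)}\bigr).
\]

For orthogonal $\chi$, Fried \cite{Fr} found the leading term of $R(s,\chi)$ at
$s=0$ in terms of the Ray--Singer torsion and the Betti numbers. Bunke and
Olbrich \cite{BO1} obtained the relation with torsion from a formula that
expresses the Ruelle zeta function by regularized determinants. For general
$\chi$ the Hodge Laplacians give way to the flat Laplacians
$\Delta^\sharp_{k,\chi}$, which need not be self-adjoint, and the Ray--Singer
torsion to the torsion $T^\C(X,\chi)$ of Cappell and Miller \cite{CM}. The
leading term in this generality is due to M\"uller \cite{Mu2}. Representations
near acyclic unitary ones were treated first by Spilioti \cite{Sp3}, and Shen
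\cite{Sh} extended these results to locally symmetric spaces.

To state M\"uller's theorem, denote by $h_k$ the algebraic multiplicity of the
eigenvalue $0$ of $\Delta^\sharp_{k,\chi}$, and by $T_0(X,\chi)$ the torsion of
the complex formed by the corresponding generalized eigenspaces. The quotient
$T^\C(X,\chi)/T_0(X,\chi)$ is a non-zero complex number; see
\eqref{torsion}. Set
\begin{equation}\label{constants}
h:=\sum_{k=0}^n(-1)^k(d+1-2k)h_k,\qquad
C(d,\chi):=\prod_{k=0}^{d-1}\prod_{\substack{p=k\\ p\neq n}}^{d-1}
\bigl(2(n-p)\bigr)^{(-1)^kh_k}.
\end{equation}

\begin{theo}[{\cite[Theorem 1.1]{Mu2}}]\label{main}
For every finite dimensional complex representation $\chi$ of $\Gamma$, the
function $R(s,\chi)$ continues meromorphically to $\C$, has order $h$ at $s=0$,
and satisfies
\[
\lim_{s\to0}s^{-h}R(s,\chi)=C(d,\chi)\,\frac{T^\C(X,\chi)}{T_0(X,\chi)}.
\]
\end{theo}

The condition $p\neq n$ in \eqref{constants} is not printed in \cite{Mu2}. It
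removes factors with base zero, and the computation given there yields the
constant as written here.

The proof in \cite{Mu2} starts from Spilioti's determinant formula
\cite{Sp1}, \cite{Sp2}, and that formula carries the difficulty. It rests on
the trace formula for non-unitary twists on homogeneous vector bundles
\cite{Mu1}, on characters and Plancherel densities of the principal series,
and on lifting representations of $\SO(d-1)$ to virtual representations of
$\SO(d)$. The recent survey \cite{Sp4} describes this approach. Shen's proof
uses the same trace formula together with Bismut's formula for orbital
integrals.

The aim of this paper is a proof that needs none of these results. We exploit
the fact that $\chi$ is arbitrary. Let $W=\R^{d,1}$ be the standard
representation of $\SO_0(d,1)$. A \emph{function} twisted by
$\Lambda^jW\otimes\chi$ is the same as a pair of \emph{forms}, of degrees $j$
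and $j-1$, twisted by $\chi$. The scalar Laplacian acts on such pairs by an
explicit $2\times2$ matrix (Lemma \ref{block}). It follows that the
determinants of the Laplacians on forms obey the same recursion in $j$ as the
Selberg zeta functions; compare \eqref{Z-rec} and \eqref{D-rec}. It is
therefore enough to match zeta function and determinant for functions, and
this is a direct calculation. Beyond basic hyperbolic geometry, we quote only
general facts about Laplace type operators on closed manifolds, the
Weitzenb\"ock formula, Hadamard's factorization theorem, and the classical
formula for the scalar heat kernel of $\bH^{2n+1}$.

Several of the ideas have earlier sources. Tensoring with finite dimensional
representations underlies the translation principle of Jantzen and Zuckerman.
Bunke and Olbrich \cite{BO2} combined it with non-unitary twists to reduce the
continuation of Eisenstein series to the spherical case, and theirs is the
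closest precedent for our method. Wotzke \cite{Wo} factored zeta functions
twisted by representations of the Lie group into shifted Selberg zeta
functions. Lemma \ref{block} is a Lorentzian version of the familiar
computation of the Laplacian on a cone \cite{Ch}. Proposition \ref{scalar} is
a known case of Spilioti's results, which we prove by Selberg's original
calculation \cite{Se}. The passage to determinants, and their normalization by
asymptotics, follow Sarnak \cite{Sa} and Voros \cite{Vo}. The factorization
\eqref{R-Z} is Fried's, and the final evaluation at $s=0$ is as in \cite{Fr}
and \cite{Mu2}. What is new, to our knowledge, is the deduction of the
determinant formula for forms from the scalar one.

\section{Flat Laplacians and exterior powers}\label{sec-flat}

Let $F_\chi\to X$ be the flat bundle of $\chi$. We view $\Lambda^k(X,F_\chi)$
as the space of smooth $V_\chi$-valued $k$-forms $\omega$ on $\bH^d$ with
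$\gamma^\ast\omega=\chi(\gamma)\omega$ for all $\gamma\in\Gamma$. The exterior
derivative and the codifferential of $\bH^d$, applied componentwise, give
operators $d_\chi$ and $\delta_\chi$ of square zero. The flat Laplacian in
degree $k$ is
\[
\Delta^\sharp_{k,\chi}=d_\chi\delta_\chi+\delta_\chi d_\chi .
\]
We abbreviate it to $\Delta_k$. It commutes with $d_\chi$ and $\delta_\chi$,
and the Hodge star conjugates $\Delta_k$ into $\Delta_{d-k}$.

Realize $\bH^d$ as a sheet of the hyperboloid $\langle x,x\rangle=-1$ in
$W=\R^{d,1}$, and define representations of $\Gamma$ by
\[
\chi_j:=\Lambda^jW\otimes_\R\chi,\qquad j=0,\dots,n.
\]

\begin{lem}\label{block}
For $1\le j\le n$ there is an isomorphism
$\Lambda^0(X,F_{\chi_j})\cong\Lambda^j(X,F_\chi)\oplus\Lambda^{j-1}(X,F_\chi)$
under which
\begin{equation}\label{matrix}
\Delta^\sharp_{0,\chi_j}-n^2=
\begin{pmatrix}\Delta_j-(n-j)^2&-2d_\chi\\
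2\delta_\chi&\Delta_{j-1}-(n-j+2)^2\end{pmatrix}.
\end{equation}
\end{lem}

\begin{proof}
Identify tangent vectors and covectors by the metric. Since
$W=T_x\bH^d\oplus\R x$, a function on $\bH^d$ with values in
$\Lambda^jW\otimes V_\chi$ has a unique expression $\alpha+x\wedge\beta$, where
$\alpha$ and $\beta$ are $V_\chi$-valued forms of degrees $j$ and $j-1$. The
splitting is $\SO_0(d,1)$-equivariant, so we obtain the isomorphism.

Let $\partial$ be ordinary differentiation of vector valued functions and
$\nabla$ the Levi-Civita connection. For tangent vector fields $Y,Y'$ we have
$\partial_Yx=Y$ and $\partial_YY'=\nabla_YY'+\langle Y,Y'\rangle x$. With
$\varepsilon_Y$ and $\iota_Y$ denoting exterior and interior multiplication,
the Leibniz rule shows that on pairs $(\alpha,\beta)$
\[
\partial_Y=\nabla_Y+\begin{pmatrix}0&\varepsilon_Y\\ \iota_Y&0\end{pmatrix}.
\]
Take an orthonormal frame $e_1,\dots,e_d$ with $\nabla e_i=0$ at a given point.
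We have $\sum\varepsilon_{e_i}\nabla_{e_i}=d_\chi$ and
$\sum\iota_{e_i}\nabla_{e_i}=-\delta_\chi$. On $k$-forms,
$\sum\varepsilon_{e_i}\iota_{e_i}=k$ and $\sum\iota_{e_i}\varepsilon_{e_i}=d-k$.
Hence, at the given point,
\[
\Delta^\sharp_{0,\chi_j}=-\sum_i\partial_{e_i}^2=
\begin{pmatrix}\nabla^\ast\nabla-j&-2d_\chi\\
2\delta_\chi&\nabla^\ast\nabla-(d-j+1)\end{pmatrix},
\]
where $\nabla^\ast\nabla=-\sum\nabla_{e_i}^2$. In curvature $-1$ the
Weitzenb\"ock formula on $k$-forms reads $\nabla^\ast\nabla=\Delta_k+k(d-k)$.
The diagonal entries are therefore $\Delta_j+j(2n-j)$ and
$\Delta_{j-1}+(j-2)(2n-j+2)$. Subtracting $n^2$ gives \eqref{matrix}.
\end{proof}

\section{Determinants in odd dimension and analytic torsion}\label{sec-det}

Let $P$ be a second order differential operator in a complex vector bundle over
$X$ with principal symbol $\|\xi\|^2\Id$. The flat Laplacians are of this kind.
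Sums and products over the eigenvalues $\mu$ of $P$ are taken with algebraic
multiplicity. We use two standard facts, valid on any closed Riemannian
manifold and without self-adjointness; see \cite[\S\S8, 9]{Shb},
\cite[Ch.~2]{BGV}, and the theorems of Weyl and Lidskii in \cite{GK}.
\begin{enumerate}
\item[(a)] The spectrum is discrete, and the generalized eigenspaces are finite
dimensional spaces of smooth sections. Every sector $|\arg\mu|<\varepsilon$
contains all but finitely many eigenvalues, and
$\sum_{\mu\neq0}|\mu|^{-N}<\infty$ for $N>d/2$.
\item[(b)] The heat equation for $P$ is uniquely solvable, and $e^{-tP}$ has a
smooth kernel. Its trace, the integral of the pointwise trace of the kernel
over the diagonal, equals $\sum e^{-t\mu}$ and has an asymptotic expansion in
the powers $t^{i-d/2}$, $i=0,1,2,\dots$, as $t\to0$.
\end{enumerate}
Since $d=2n+1$, it follows from (b) that
\begin{equation}\label{expansion}
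\Tr e^{-tP}=\sum_{i=0}^nc_it^{-i-1/2}+\rho(t),\qquad
\rho(t)=O(t^{1/2})\quad\text{as }t\to0.
\end{equation}
The remainder $\rho(t)$ grows at most exponentially as $t\to\infty$.

For $r\in\R$, $\Re(\lambda)>-r$ and $\Re(w)>d/2$ put
\[
\zeta_r(w,\lambda):=\sum_{\Re\mu>r}(\mu+\lambda)^{-w}
=\frac1{\Gamma(w)}\int_0^\infty t^{w-1}e^{-t\lambda}
\sum_{\Re\mu>r}e^{-t\mu}\,dt.
\]
By (b) this continues meromorphically in $w$, and it is holomorphic in
$(w,\lambda)$ near $w=0$. The regularized determinant is
\begin{equation}\label{def-det}
\det(P+\lambda):=\prod_{\Re\mu\le r}(\mu+\lambda)\cdot
\exp\bigl(-\partial_w\zeta_r(0,\lambda)\bigr).
\end{equation}
Increasing $r$ does not change the right hand side. So $\det(P+\lambda)$ is
entire, and its zeros are the points $-\mu$, with multiplicity. Define
$\det'(P)\neq0$ by taking $r>0$ and $\lambda=0$ in \eqref{def-det} and omitting
the factors with $\mu=0$. Thus
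\begin{equation}\label{near-zero}
\det(\Delta_k+\lambda)=\lambda^{h_k}\bigl(\det'(\Delta_k)+O(\lambda)\bigr)
\quad\text{as }\lambda\to0.
\end{equation}
The torsions $T^\C(X,\chi)$ and $T_0(X,\chi)$ are non-zero elements of the line
$\det H^\ast(X,F_\chi)\otimes(\det H_\ast(X,F_\chi))^\ast$. The first is defined
from the second \cite[\S8]{CM} by
\begin{equation}\label{torsion}
T^\C(X,\chi)=\prod_{k=1}^d\det'(\Delta_k)^{(-1)^{k+1}k}\cdot T_0(X,\chi),
\end{equation}
and this definition is all we need to know about them.

\begin{lem}\label{det-lemma}
The entire function $\det(P+\lambda)$ has finite order. With the notation of
\eqref{expansion}, for large real $z$ we have
\begin{equation}\label{mellin}
\det(P+z^2)=\exp\Bigl(-\sum_{i=0}^nc_i\Gamma(-i-\tfrac12)z^{2i+1}
-\int_0^\infty e^{-tz^2}\rho(t)\frac{dt}t\Bigr).
\end{equation}
\end{lem}

\begin{proof}
Choose $r$ so negative that the product in \eqref{def-det} is empty. From
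$\partial_\lambda\zeta_r(w,\lambda)=-w\zeta_r(w+1,\lambda)$ we get, for large
real $\lambda$,
\[
\partial_\lambda^{n+1}\log\det(P+\lambda)=(-1)^nn!\sum_\mu(\mu+\lambda)^{-n-1}.
\]
The Weierstrass product of genus $n$ with zeros $-\mu$ converges by (a), has
finite order, and satisfies the same identity. The two functions therefore
differ by the exponential of a polynomial, which proves the first claim. Next,
\[
\Gamma(w)\zeta_r(w,z^2)=\sum_{i=0}^nc_i\Gamma(w-i-\tfrac12)z^{2i+1-2w}
+\int_0^\infty t^{w-1}e^{-tz^2}\rho(t)\,dt.
\]
The right hand side is holomorphic at $w=0$, and $1/\Gamma(w)=w+O(w^2)$. This
gives \eqref{mellin}.
\end{proof}

We write $F\doteq G$ if $F=e^qG$ with an \emph{odd} polynomial $q$. If $q$ is
odd, so is $q(z+a)+q(z-a)$ for every constant $a$. Hence
\begin{equation}\label{shift}
F\doteq G\quad\Longrightarrow\quad F(z+a)F(z-a)\doteq G(z+a)G(z-a).
\end{equation}
Let $\cF$ be the multiplicative group of those quotients $F$ of entire functions
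of finite order for which $e^{-q(z)}F(z)\to1$ as $z\to+\infty$, for some odd
polynomial $q$. If $F$ lies in $\cF$, so does $F(z+1)F(z-1)$. The integral in
\eqref{mellin} tends to $0$ as $z\to+\infty$, so $\det(P+z^2)$ lies in $\cF$.

\begin{lem}\label{hadamard}
If $F,G\in\cF$ have the same divisor, then $F\doteq G$.
\end{lem}

\begin{proof}
By Hadamard's theorem $F/G=e^Q$ for a polynomial $Q$, and $e^{Q-q}\to1$ along
the positive axis for some odd polynomial $q$. By continuity $Q-q$ has a finite
limit along that axis. So it is constant, and $e^Q=e^q$.
\end{proof}

\section{Twisted zeta functions and the scalar case}\label{sec-zeta}

Every $\gamma\in\Gamma\setminus\{e\}$ translates a geodesic by
$\ell=\ell(\gamma)$ and rotates its normal space by some $m_\gamma\in\SO(2n)$.
Its eigenvalues on $W$ are $e^{\ell}$, $e^{-\ell}$ and those of $m_\gamma$. Its
centralizer $\Gamma_\gamma$ is generated by the primitive element $\gamma_0$
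with $\gamma=\gamma_0^{\nu(\gamma)}$, $\nu(\gamma)\ge1$.

Fix $o\in\bH^d$. As $X$ is compact, the word length of $\gamma$ is
$O(1+\dist(o,\gamma o))$, and hence
$\|\chi(\gamma)\|\le Ce^{c\dist(o,\gamma o)}$. Comparing volumes shows that
$O(e^{2nL})$ elements satisfy $\dist(o,\gamma o)\le L$. Each conjugacy class has
a representative with
$\dist(o,\gamma o)\le\ell(\gamma)+2\operatorname{diam}X$. Consequently
\begin{equation}\label{converge}
\sum_{[\gamma]\neq e}|\tr\chi(\gamma)|e^{-\sigma\ell(\gamma)}<\infty
\quad\text{for large }\sigma.
\end{equation}
Moreover $\ell(\gamma)\ge\ell_{\min}>0$, so that
$\det(\Id-e^{-\ell}m_\gamma)\ge(1-e^{-\ell_{\min}})^{2n}$. For large $\Re(z)$ and
$0\le p\le2n$ we may thus define the Selberg zeta functions
\[
Z_p(z,\chi):=\exp\Bigl(-\sum_{[\gamma]\neq e}
\frac{\tr\chi(\gamma)\,\tr\Lambda^pm_\gamma}
{\nu(\gamma)\det(\Id-e^{-\ell(\gamma)}m_\gamma)}\,e^{-(z+n)\ell(\gamma)}\Bigr).
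\]
We write $Z_p(z)=Z_p(z,\chi)$, and put $Z_p=1$ for $p<0$.

\begin{lem}
For large $\Re(s)$ and $\Re(z)$, and for $0\le j\le n$, we have
\begin{gather}
R(s,\chi)=Z_n(s)^{(-1)^n}\prod_{p=0}^{n-1}
\bigl[Z_p(s+n-p)Z_p(s-n+p)\bigr]^{(-1)^p},\label{R-Z}\\
Z_0(z,\chi_j)=Z_j(z)\,Z_{j-1}(z+1)\,Z_{j-1}(z-1)\,Z_{j-2}(z).\label{Z-rec}
\end{gather}
\end{lem}

\begin{proof}
Expanding the Euler product gives
$\log R(s,\chi)=-\sum_{[\gamma]\neq e}\nu(\gamma)^{-1}\tr\chi(\gamma)
e^{-s\ell(\gamma)}$. So \eqref{R-Z} follows from
\[
\det(\Id-e^{-\ell}m_\gamma)=\sum_{p=0}^{2n}(-1)^pe^{-p\ell}\tr\Lambda^pm_\gamma,
\qquad\tr\Lambda^{2n-p}m_\gamma=\tr\Lambda^pm_\gamma.
\]
The trace of $\gamma$ on $\Lambda^jW$ is
$\tr\Lambda^jm_\gamma+(e^{-\ell}+e^{\ell})\tr\Lambda^{j-1}m_\gamma
+\tr\Lambda^{j-2}m_\gamma$, and this gives \eqref{Z-rec}.
\end{proof}

\begin{prop}\label{scalar}
For every finite dimensional representation $\chi$ of $\Gamma$,
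\[
Z_0(z,\chi)\doteq\det(\Delta^\sharp_{0,\chi}-n^2+z^2).
\]
\end{prop}

\begin{proof}
Define functions of $u=\cosh r\ge1$ by
\[
g_t(u):=\frac{e^{-r^2/4t}}{\sqrt{4\pi t}},\qquad
\phi_t(u):=\Bigl(-\frac1{2\pi}\frac{d}{du}\Bigr)^ng_t(u).
\]
The scalar heat kernel of $\bH^{2n+1}$ is
$e^{-n^2t}\phi_t(\cosh\dist(x,x'))$ \cite[Theorem 1.1]{GN}. The function $r^2$
is smooth in $u\in[1,\infty)$, with bounded derivatives of every positive order.
Hence all derivatives of $g_t$ have Gaussian decay in $r$, and $\phi_t(1)$ is a
linear combination of $t^{-1/2},\dots,t^{-n-1/2}$.

A section of $F_\chi$ is an equivariant function on $\bH^d$ and grows at most
exponentially. Its convolution with the heat kernel therefore converges, is
again equivariant, and solves the heat equation with that initial value. By
uniqueness, if $P:=\Delta^\sharp_{0,\chi}-n^2$, then $e^{-tP}$ has the kernel
$\sum_\gamma\phi_t(\cosh\dist(x,\gamma x'))\chi(\gamma)$. Integrating over the
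diagonal and collecting conjugate elements, we find
\begin{equation}\label{trace}
\Tr e^{-tP}=\dim V_\chi\vol(X)\phi_t(1)
+\sum_{[\gamma]\neq e}\tr\chi(\gamma)
\int_{\Gamma_\gamma\bs\bH^d}\phi_t(\cosh\dist(x,\gamma x))\,dx.
\end{equation}

To compute the integral, choose upper half-space coordinates
$x=(y,\eta)\in\R^{2n}\times\R^+$ in which
$\gamma(y,\eta)=e^\ell(m_\gamma y,\eta)$. The volume element is
$\eta^{-2n-1}dy\,d\eta$, and $1\le\eta<e^{\ell/\nu(\gamma)}$ is a fundamental
domain for $\Gamma_\gamma$. The distance formula gives
\[
\cosh\dist(x,\gamma x)=\cosh\ell+\frac{|v|^2}2,\qquad
v:=\frac{(\Id-e^\ell m_\gamma)y}{e^{\ell/2}\eta}.
\]
On replacing $y$ by $v$ and integrating over $\eta$, the integral becomes
\[
\frac{\ell\,e^{-n\ell}}{\nu(\gamma)\det(\Id-e^{-\ell}m_\gamma)}
\int_{\R^{2n}}\phi_t\bigl(\cosh\ell+\tfrac12|v|^2\bigr)\,dv.
\]
For a rapidly decreasing $f$, polar coordinates give
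$\int_{\R^2}f(u+\frac12|v|^2)\,dv=2\pi\int_u^\infty f$. So each of the $n$
factors $\R^2$ of $\R^{2n}$ cancels one of the operators
$-\frac1{2\pi}\frac d{du}$ in $\phi_t$, and the integral over $\R^{2n}$ equals
$g_t(\cosh\ell)$. The sum in \eqref{trace} is therefore
\[
\rho(t)=\sum_{[\gamma]\neq e}
\frac{\tr\chi(\gamma)\,e^{-n\ell}}{\nu(\gamma)\det(\Id-e^{-\ell}m_\gamma)}
\cdot\frac{\ell\,e^{-\ell^2/4t}}{\sqrt{4\pi t}},\qquad\ell=\ell(\gamma).
\]
By \eqref{converge} and $\ell\ge\ell_{\min}$, it decays exponentially in $1/t$
as $t\to0$. Thus \eqref{trace} has the form \eqref{expansion}, with this $\rho$.
Finally,
\[
\int_0^\infty e^{-tz^2}\,\frac{\ell\,e^{-\ell^2/4t}}{\sqrt{4\pi t}}\,\frac{dt}t
=e^{-\ell z}\qquad(z>0).
\]
For large $z$, \eqref{converge} allows us to integrate termwise, and we get
$-\int_0^\infty e^{-tz^2}\rho(t)\,dt/t=\log Z_0(z,\chi)$. The proposition now
follows from \eqref{mellin}.
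\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

The spectral counterparts of the $Z_p$ are the functions
\[
D_p(z):=\prod_{k=0}^p\det\bigl(\Delta_k-(n-p)^2+z^2\bigr)^{(-1)^{p-k}}\in\cF,
\qquad p\le n,
\]
with $D_p=1$ for $p<0$. For $\mu\in\C$ let $V^k_\mu$ be the generalized
$\mu$-eigenspace of $\Delta_k$, and put
\[
b_p(\mu):=\sum_{k=0}^p(-1)^{p-k}\dim V_\mu^k,\qquad
f_{p,\mu}(z):=\bigl(\mu-(n-p)^2+z^2\bigr)^{b_p(\mu)}.
\]
Then $b_p=0$ for $p<0$, and $\dim V^k_\mu=b_k(\mu)+b_{k-1}(\mu)$. The divisor of
$D_p$ is the locally finite sum, over $\mu$, of the divisors of the $f_{p,\mu}$.

\begin{prop}\label{prop-rec}
For $0\le j\le n$ we have
\begin{equation}\label{D-rec}
\det(\Delta^\sharp_{0,\chi_j}-n^2+z^2)\doteq
D_j(z)\,D_{j-1}(z+1)\,D_{j-1}(z-1)\,D_{j-2}(z).
\end{equation}
\end{prop}

\begin{proof}
For $j=0$ this is the definition of $D_0$, so let $j\ge1$. Both sides lie in
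$\cF$, and by Lemma \ref{hadamard} it suffices to compare their divisors. The
operator $B$ given by the matrix \eqref{matrix} commutes with
$\Delta_j\oplus\Delta_{j-1}$. Each generalized eigenspace of $B$, being finite
dimensional, is therefore the direct sum of its intersections with the
$B$-invariant spaces $U_\mu:=V^j_\mu\oplus V^{j-1}_\mu$. Hence we need only show
that for every $\mu$
\begin{equation}\label{finite}
\det\bigl((B+z^2)|_{U_\mu}\bigr)
=f_{j,\mu}(z)\,f_{j-1,\mu}(z+1)\,f_{j-1,\mu}(z-1)\,f_{j-2,\mu}(z).
\end{equation}

Fix $\mu$ and write $b_p=b_p(\mu)$. We first check that, as rational functions
of $y$,
\begin{equation}\label{hodge}
\det\bigl((y+4\delta_\chi d_\chi)|_{V^k_\mu}\bigr)=(y+4\mu)^{b_k}\,y^{b_{k-1}}.
\end{equation}
If $\mu=0$, then $\delta_\chi d_\chi$ is nilpotent on $V^k_0$, because
$(\delta_\chi d_\chi)^N=\delta_\chi d_\chi\Delta_k^{N-1}$. Both sides then equal
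$y^{\dim V^k_0}$. If $\mu\neq0$, the Laplacian is invertible on $V^\ast_\mu$.
Thus $V^k_\mu=\delta_\chi V^{k+1}_\mu\oplus d_\chi V^{k-1}_\mu$, and $d_\chi$ maps
the first summand isomorphically onto $d_\chi V^k_\mu$. By induction on $k$ the
two summands have dimensions $b_k$ and $b_{k-1}$. As $\delta_\chi d_\chi$ equals
$\Delta_k$ on the first and vanishes on the second, \eqref{hodge} follows.

On $U_\mu$ the operator $(\Delta_j\oplus\Delta_{j-1})-\mu$ is nilpotent and
commutes with $B$. So the determinant in \eqref{finite} is unchanged if we
replace the two Laplacians in \eqref{matrix} by $\mu$. With $c:=n-j+1$, the
diagonal entries of $B+z^2$ then become the scalars
\[
A:=\mu-(c-1)^2+z^2,\qquad A':=\mu-(c+1)^2+z^2.
\]
Taking the Schur complement and using \eqref{hodge}, we obtain
\[
\det\begin{pmatrix}A&-2d_\chi\\2\delta_\chi&A'\end{pmatrix}
=A^{b_j-b_{j-2}}\det\bigl((AA'+4\delta_\chi d_\chi)|_{V^{j-1}_\mu}\bigr)
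=A^{b_j}\,(AA'+4\mu)^{b_{j-1}}\,(A')^{b_{j-2}}.
\]
This is \eqref{finite}, since
\[
AA'+4\mu=(\mu-c^2+z^2+1)^2-4z^2
=\bigl(\mu-c^2+(z+1)^2\bigr)\bigl(\mu-c^2+(z-1)^2\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{scalar}, applied to $\chi_j$, says that the left hand sides of
\eqref{Z-rec} and \eqref{D-rec} are related by $\doteq$. Induction on $j$, using
\eqref{shift}, gives
\[
Z_j\doteq D_j,\qquad 0\le j\le n.
\]
Insert this in \eqref{R-Z} and use \eqref{shift} once more. Because
$(s+a)^2-a^2=s(s+2a)$ for $a=\pm(n-p)$, the result is
\begin{equation}\label{det-formula}
R(s,\chi)=e^{q(s)}\prod_{k=0}^n\ \prod_{a=k-n}^{n-k}
\det\bigl(\Delta_k+s(s+2a)\bigr)^{(-1)^k}
\end{equation}
with an odd polynomial $q$. This formula continues $R(s,\chi)$ meromorphically
to $\C$. We do not need to compute $q$, since $q(0)=0$.

For $0\le k\le n$ put $C_k:=\prod_{0<|a|\le n-k}2a$. By \eqref{near-zero}, as
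$s\to0$,
\[
\prod_{a=k-n}^{n-k}\det\bigl(\Delta_k+s(s+2a)\bigr)
=s^{(d+1-2k)h_k}\bigl(C_k^{h_k}\det'(\Delta_k)^{d-2k}+O(s)\bigr).
\]
Hence $R(s,\chi)$ has order $h$ at $s=0$, and
\begin{equation}\label{limit}
\lim_{s\to0}s^{-h}R(s,\chi)=\prod_{k=0}^nC_k^{(-1)^kh_k}\cdot
\prod_{k=0}^n\det'(\Delta_k)^{(-1)^k(d-2k)}.
\end{equation}

It remains to identify the two products. The Hodge star gives $h_{d-k}=h_k$ and
$\det'(\Delta_{d-k})=\det'(\Delta_k)$, while $k$ and $d-k$ have opposite parity.
Pairing the degrees $k$ and $d-k$ in \eqref{torsion} shows that the second
product in \eqref{limit} is $T^\C(X,\chi)/T_0(X,\chi)$. The same pairing applies
to \eqref{constants}, where we add the empty factor $k=d$. For $k\le n$,
\[
\prod_{\substack{p=k\\p\neq n}}^{d-1}2(n-p)\Big/\prod_{p=d-k}^{d-1}2(n-p)
=\prod_{\substack{p=k\\p\neq n}}^{2n-k}2(n-p)=C_k.
\]
So the first product in \eqref{limit} is $C(d,\chi)$.
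\end{proof}

\end{document}
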